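\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathcal T}

\title[Convex Tiles Beyond Delone's Bound]
{On the Number of Facets of Convex Tiles:\\ Doubly Exponential Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many facets a convex polytope can have if its congruent copies tile $\R^d$.
When a crystallographic group acts transitively on the tiles, Delone's theorem gives a
bound of $\exp(O(d\log d))$.

Our main result is that this bound fails without transitivity: there are convex polytopes
with $\exp(\exp(\Omega(d)))$ facets that tile $\R^d$ periodically. They are products of
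polygons, and for such products we also prove a doubly exponential upper bound. In
dimension three, we show that the number of facets is unbounded in periodic tilings with
nine convex prototiles.
\end{abstract}

\maketitle

\section{Introduction}

A convex polytope $P\subset\R^d$ is a \emph{space-filler} if $\R^d$ can be tiled by
congruent copies of it. The following question grew out of Hilbert's 18th problem;
see~\cite{GS} and \cite[Chapter 4]{BMP}. Its three-dimensional case is the starting point
of the work of Sabariego and Santos~\cite{SS3}.
\begin{quote}
How many facets can a $d$-dimensional space-filler have?
\end{quote}

In the plane the answer is six~\cite{Niven}. For $d\ge3$ no upper bound is known. The
classical result concerns \emph{stereohedra}, the tiles of tilings on which a
crystallographic group acts transitively. The index of the translation subgroup in such a
group is its number of \emph{aspects}.

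\begin{theorem}[Delone~\cite{Delone}]
The stereohedron of a face-to-face tiling of $\R^d$, for a group with $a$ aspects, has at
most $2^d(a+1)-2$ facets.
\end{theorem}

Minkowski's bound for finite subgroups of $GL_d(\Z)$ gives $a\le(2d)!$, so stereohedra
have at most $\exp(O(d\log d))$ facets. Later work has mostly dealt with dimension three:
\begin{itemize}
\item Delone's bound is 390 there, and Tarasov~\cite{Tarasov} lowered it to 378. The
record for space-fillers is 38 facets, attained by stereohedra of Engel~\cite{Engel}.
\item For Voronoi cells of crystallographic orbits, Bochi\c{s}, Sabariego and Santos
proved a bound of 92 in general and of 25 for full cubic groups~\cite{BS,SS3,SS4}.
\item The number of facets is unbounded if the congruent tiles may be unbounded
polyhedra~\cite{EK,BS}, or if the tiles need only be combinatorially
equivalent~\cite{GMS}.
\end{itemize}

To our knowledge, no space-filler in any dimension was known to have more facets than
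Delone's theorem allows for stereohedra. Our main result gives space-fillers with far
more. A tiling is \emph{periodic} if it is invariant under a full-dimensional lattice of
translations.

\begin{theorem}\label{thm:main}
For every $k\ge0$ there is a convex polytope of dimension $16k+26$, with more than
$3^{2^k}$ facets, whose congruent copies tile space periodically.
\end{theorem}

Multiplying by a cube, we get space-fillers with more than $3^{2^{(d-41)/16}}$ facets in
every dimension $d\ge26$. We have not tried to optimize the constants.

Our polytopes are orthogonal products of polygons. For these, doubly exponential growth is
also an upper bound:

\begin{theorem}\label{thm:upper}
There is a constant $C$ with the following property. Let $A_1,\dots,A_k$ be convex
polygons, $k\ge2$, and suppose that either
\begin{enumerate}
\item $A_1\times\dots\times A_k$, or its product with a box, is a space-filler; or
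\item they represent the congruence classes of tiles in a periodic tiling of the plane.
\end{enumerate}
Then each $A_i$ has at most $\exp(\exp(Ck^2\log k))$ sides.
\end{theorem}

Part (2) has no analogue in dimension three:

\begin{theorem}\label{thm:nine}
For every $N$ there is a periodic tiling of $\R^3$ by convex polytopes that fall into at
most nine congruence classes, one of them with more than $N$ facets.
\end{theorem}

Periodicity is what makes this statement non-trivial. A single regular $n$-gon can be
surrounded by congruent triangles, but then it has density zero.

The proof of Theorem~\ref{thm:main} has two parts. In Section~\ref{sec:triangles} we find
$O(\log\log N)$ triangles whose similar copies tile every rational polygon with sides in
a certain set of $2N$ directions. In Section~\ref{sec:blocks} we tile $\R^{10}$ by
products of five such polygons, where one factor is always a copy of a fixed convex
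polygon with more than $N$ sides. Theorems~\ref{thm:upper} and~\ref{thm:nine} are proved
in Sections~\ref{sec:upper} and~\ref{sec:nine}.

We use the following ideas from earlier work:
\begin{itemize}
\item Gruslys, Leader and Tan~\cite{GLT} proved that every finite subset of $\Z^n$ tiles
some $\Z^d$. From them we take the plan of Section~\ref{sec:blocks}: place a multiple
cover in one factor of a product, and let it plug holes left in the other factors. Their
dimension grows with the tile. For punctured intervals, Metrebian~\cite{Metrebian} and
Cambie~\cite{Cambie} obtained a fixed dimension, which is what we need for our polygons.
\item Dissections into similar triangles were studied by Laczkovich~\cite{Laczkovich}.
Right triangles that pass through many orientations are familiar from the pinwheel
tiling~\cite{Radin}.
\item Averaging over vertex types, as in Lemma~\ref{lemma:balanced}, is a standard tool,
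used for instance by Rao~\cite{Rao}.
\item Screw motions produce cells with many facets in~\cite{EK,BS}. Stacks of mutually
rotated layers occur in the Schmitt--Conway--Danzer tilings~\cite{Danzer}.
\end{itemize}

\begin{remark}
We do not decide whether the number of facets of a space-filler is bounded in each fixed
dimension, not even for $d=3$. Theorem~\ref{thm:main} says that such a bound would be at
least doubly exponential in $d$. Theorem~\ref{thm:nine} says that it could not extend to
periodic tilings with nine prototiles. Our tilings are not face-to-face.
\end{remark}

\section{Polygons that can be tiled with few triangles}\label{sec:triangles}

Call an angle $\alpha\in(0,\pi/2)$ \emph{Pythagorean} if its sine and cosine are
rational. There are arbitrarily small such angles. Let $R(\alpha)$ be the right triangle
with hypotenuse $1$ and an angle $\alpha$.

Let $\T$ be a non-empty finite list of these triangles. A planar set is \emph{good} if it
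can be dissected into finitely many triangles, each similar to a member of $\T$ with a
rational ratio. Goodness is preserved by isometries and rational dilations. Rectangles
with rational sides are good, since two copies of $R(\alpha)$ form a rectangle with
rational sides.

Fix a Pythagorean angle $\delta$. A line has \emph{index} $u\in\Z$ if it contains a
rational point and its angle with the horizontal is $u\delta$ modulo $\pi/2$. The index
is unique, because $e^{i\delta}\in\mathbb Q(i)$ is not a root of unity. Lines with an
index meet in rational points, and rational points on such a line are at rational
distances. The index of a segment is that of its line. Two indices $u,v$ are
\emph{compatible} if $u=v$, or if $|u-v|\delta<\pi/2$ and $R(|u-v|\delta)$ is good.

By a \emph{region} we mean a finite union of convex polygons.

\begin{lemma}\label{lemma:clique}
A region whose sides have pairwise compatible indices is good.
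\end{lemma}

\begin{proof}
After cutting along the lines of all its sides, we may assume that the region is a convex
polygon $X$. At each acute vertex, cut off a small right triangle by a rational line
perpendicular to one of the two sides. This triangle is good and no new index appears. So
we may also assume that $X$ has no acute angle.

Let $u$ be the index of one side. Cut $X$ by a fine rectangular grid of lines of index
$u$, including both such lines through each vertex. The two sides at a vertex do not lie
in the same open quadrant of the grid at that vertex. Non-adjacent sides are at positive
distance. Hence, if the grid is fine enough, the interior of each cell meets at most one
side. The part of $X$ in the cell then splits into rectangles and at most one triangle
similar to $R(|u-v|\delta)$, where $v$ is the index of that side.
\end{proof}

It is enough for compatibility to hold locally:

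\begin{lemma}\label{lemma:patch}
Let $X$ be a region all of whose sides have an index. Suppose that $X$ is the union of
finitely many closed sets $C_u$, $u\in\Z$, that every side of index $u$ lies in $C_u$,
and that $C_u\cap C_v=\emptyset$ whenever $u$ and $v$ are not compatible. Then $X$ is
good.
\end{lemma}

\begin{proof}
Choose $\eta>0$ smaller than the distance between $C_u$ and $C_v$ for all incompatible
$u,v$. By compactness, $X$ is covered by squares $S_1,\dots,S_m$ of diameter less than
$\eta/3$, where each $S_j$ has sides of some index $u_j$ and meets $C_{u_j}$.

Let $X_j$ be the part of $X$ in $S_j$ and not in an earlier square. A side of $X_j$ lies
along a side of $X$ that meets $S_j$, or along a side of a square that meets $S_j$. In
both cases, if its index is $u$ then $C_u$ comes within $\eta/3$ of $S_j$. So the indices
of the sides of $X_j$ are pairwise compatible, and Lemma~\ref{lemma:clique} applies.
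\end{proof}

The next statement says that two new triangles suffice to square the number of available
angles.

\begin{proposition}\label{prop:square}
Let $n\ge3$ and $n^2\delta<\pi/2$. If the triangles
\[
R(\delta),\qquad R((n-1)\delta),\qquad R(n\delta),\ R(2n\delta),\ \dots,\ R(n^2\delta)
\]
are good, then $R(j\delta)$ is good for every $j=1,\dots,n^2$.
\end{proposition}

\begin{proof}
Let $K$ be the simplicial complex on the vertex set $\Z$ whose maximal simplices are
\[
\{u,u+1,u+n\},\qquad \{u,u+n-1,u+n\},\qquad \{u,u+n,u+2n,\dots,u+n^2\},
\]
for $u\in\Z$. Adjacent vertices of $K$ are compatible.

The simplices of the first two kinds form a cylinder $K_0$. Indeed, triangulate the plane
with vertex set $\Z^2$ and edges in the directions $(1,0)$, $(0,1)$ and $(-1,1)$. Its
quotient by the translation $(n,-1)$ is $K_0$, via $(a,b)\mapsto a+nb$.

Give a step from $u$ to $v$ along an edge of $K$ the weight $0$, $1$ or $-1$ that is
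congruent to $v-u$ modulo $n$. The \emph{degree} of a closed edge path is its total
weight divided by $n$. Replacing each step $\pm jn$ by $j$ steps $\pm n$ shows that a
closed path of degree $w$ is homotopic in $K$ to one that goes $w$ times around $K_0$.
Suppose that the indices of consecutive sides of a simple polygon are equal or adjacent
in $K$. Read counterclockwise, they form a closed path, and we call its degree the degree
of the polygon.

We first find good polygons of degrees $1$ and $-1$. A \emph{fan} of angle $g\delta$ is a
union of right triangles $pq_sq_{s+1}$, $s=0,\dots,m-1$, placed counterclockwise around
$p$, with angle $g\delta$ at $p$ and a right angle at $q_s$. We take $p$ and $q_0$
rational and $pq_0$ of some index $u$. The sides of the fan then have indices
\[
u,\ u,\ u+g,\ u+2g,\ \dots,\ u+mg .
\]
Take $m=n$, and $g=1$ or $g=n-1$. The fan is good, and the closing step $-ng$ is an edge
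of $K$ of weight zero. The degree is $1$ for $g=1$ and $-1$ for $g=n-1$.

Now let $j<n^2$, and place $R(j\delta)$ with vertices $(0,0)$, $(\cos j\delta,0)$ and
$(\cos j\delta,\sin j\delta)$. Its legs have index $0$ and its hypotenuse has index $j$.
At the origin, remove a small fan of $j$ triangles of angle $\delta$. At the top vertex,
remove a small fan of $n^2-j$ triangles of angle $\delta$, starting along the hypotenuse.
This fan fits because $n^2\delta<\pi/2$. In the remaining polygon, consecutive indices
differ by at most one, except at the top vertex, where they are $0$ and $n^2$. So this
polygon has a degree $w$. From its interior remove $|w|$ small disjoint good fans, each
of degree equal to the sign of $w$. It suffices to show that the resulting region $X$ is
good.

Define $f:\partial X\to K$ as follows. The midpoint of a side of index $u$ goes to $u$. A
corner between sides of indices $u$ and $v$ goes to the barycenter of the simplex
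$\{u,v\}$. In between, $f$ is linear. The region $X$ is a disc with holes, and the degree
of its outer boundary is the sum of the degrees of the holes. This is the condition for a
map from $\partial X$ to a circle to extend to $X$. Since $f$ is homotopic to a map into
the cylinder $K_0$, it extends continuously to $f:X\to K$.

Let $C_u$ be the set where the $u$-th barycentric coordinate of $f$ is at least
$1/(n+1)$. Only finitely many of these closed sets are non-empty. They cover $X$, because
simplices of $K$ have at most $n+1$ vertices. Each side of index $u$ lies in $C_u$, and
$C_u$ meets $C_v$ only if $\{u,v\}$ is a simplex. By Lemma~\ref{lemma:patch}, $X$ is
good.
\end{proof}

From now until the end of Section~\ref{sec:blocks} we fix $k\ge0$, put $N=3^{2^k}$ and
$M=(N-1)/2$, and fix a Pythagorean angle $\varepsilon$ with $N\varepsilon<\pi/2$. A
region is \emph{admissible} if all its sides have indices in $[-M,M]$ with respect to
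$\varepsilon$.

\begin{corollary}\label{coro:triangles}
There is a list $\T$ of $2k+3$ triangles for which every admissible region is good.
\end{corollary}

\begin{proof}
Let $n_s=3^{2^s}$ and $\theta_s=N\varepsilon/n_s$, for $0\le s\le k$. These angles are
integer multiples of $\varepsilon$, hence Pythagorean. Let $\T$ consist of $R(\theta_0)$,
$R(2\theta_0)$, $R(3\theta_0)$ and, for $1\le s\le k$, of $R(\theta_s)$ and
$R(\theta_{s-1}-\theta_s)$.

By induction on $s$, the triangle $R(j\theta_s)$ is good for $1\le j\le n_s$. The
inductive step is Proposition~\ref{prop:square} with $\delta=\theta_s$ and $n=n_{s-1}$.
Since $\theta_k=\varepsilon$, any two indices in $[-M,M]$ are compatible, and
Lemma~\ref{lemma:clique} applies.
\end{proof}

\section{From a multiple tiling to a tiling}\label{sec:blocks}

Our many-sided polygon is a long rectangle with one corner rounded off. Two of its
properties matter. The missing corner is symmetric about the diagonal, so it fits both a
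horizontal and a vertical copy of the polygon. Also, twice the area of the polygon
divides the cube of the aspect ratio of the rectangle.

Let $Q$ be the set of points $(x,y)$ of the positive quadrant that satisfy
\[
(x-1)\sin u\varepsilon+(y-1)\cos u\varepsilon\ge-1,\qquad
(x-1)\cos u\varepsilon+(y-1)\sin u\varepsilon\ge-1,
\]
for $u=1,\dots,M$. These $2M$ lines and the two axes are distinct tangents to the unit
circle with center $(1,1)$, so each of them supports a side of $Q$. The closure $c_0$ of
the rest of the quadrant is an admissible region in $[0,1]^2$, symmetric about the
diagonal.

Choose a positive integer $E$ such that $Ec_0$ has integer vertices and its area $a$ is
an even integer. Since $2E^4$ is not a square, Pell's equation
\[
w^2-2E^4t^2=1
\]
has a solution in positive integers. Put
\[
c=E^2t\,c_0,\qquad L=\operatorname{area}(c)=aE^2t^2,\qquad
B=[0,Lw]\times[0,w],\qquad A=B\cap E^2t\,Q .
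\]
Then $L\ge2$ and $c\subset[0,w)^2$. The rectangle $B$ is tiled by $A$ and $c$. The
polygon $A$ is convex and admissible, with integer vertices and $2M+4=N+3$ sides. Its
area is $L(w^2-1)=2LE^4t^2$, so that
\begin{equation}\label{eq:divides}
L^3=2\operatorname{area}(A)\cdot(at/2)^2 .
\end{equation}

In this section we disregard sets of measure zero. Until the proof of
Theorem~\ref{thm:main}, all packings and tilings are invariant under translation by $Lw$
in each coordinate. Let $\Lambda=Lw\Z\times w\Z$ and $I=(\Z/L\Z)^3$. A \emph{packing} is
a union, possibly empty, of non-overlapping integer translates of $A$ or of $-A$.

\begin{lemma}\label{lemma:multiple}
There are packings $V_i$ and $W_i$, for $i\in I$, such that each point of the plane lies
in exactly $|I|$ of these $2|I|$ packings.
\end{lemma}

\begin{proof}
Triangulate $A$ by diagonals. Each triangle $\Delta$ forms an integer parallelogram with
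an integer translate of $-\Delta$. The integer translates of this parallelogram cover the
plane $2\operatorname{area}(\Delta)$ times. Hence the integer translates of $A$ and $-A$
together cover the plane $m=2\operatorname{area}(A)$ times.

Grouped by cosets of $\Lambda$, these translates form $2Lw^2\le2m$ packings. Repeat each
packing $(at/2)^2$ times. By~\eqref{eq:divides} we get at most $2L^3$ packings that cover
the plane $L^3$ times. Complete the list with empty packings.
\end{proof}

A \emph{block} in $(\R^2)^r$ is a product of $r$ admissible regions, at least one of
which is congruent to $A$. For $i,j\in I$ define the \emph{hole}
\[
h_{ij}=\prod_{s=1}^3\bigl(c+w(j_s,i_s)+Lw\Z^2\bigr)\subset\R^6 .
\]
Different holes are disjoint. We call $i$ the \emph{row} and $j$ the \emph{column} of
$h_{ij}$.

\begin{lemma}\label{lemma:holes}
Choose exactly one hole in each row, or exactly one hole in each column. Then the
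complement in $\R^6$ of the chosen holes can be tiled by blocks.
\end{lemma}

\begin{proof}
Reflecting the three planes in their diagonals sends $h_{ij}$ to $h_{ji}$ and blocks to
blocks. So it suffices to consider rows. The set
\[
X_i=\prod_{s=1}^3\bigl(B+w(j_s,i_s)+Lw\Z^2\bigr)
\]
does not depend on $j$, since each factor is a union of horizontal strips. The sets $X_i$
tile $\R^6$. For every $j$, the set $X_i\setminus h_{ij}$ is tiled by translates of
$B^3\setminus c^3$. The latter is tiled by the blocks $A\times B\times B$,
$c\times A\times B$ and $c\times c\times A$.
\end{proof}

We now plug the holes with the packings of Lemma~\ref{lemma:multiple}. One more plane is
used to switch between rows and columns.

\begin{proposition}\label{prop:blocks}
$\R^{10}$ can be tiled by blocks.
\end{proposition}

\begin{proof}
Write points as $(x,y,z)\in\R^6\times\R^2\times\R^2$. In the $y$-plane consider the
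packings $U_1=A+\Lambda$ and $U_2=U_1+(w,0)$. Their complements $H_1=c+\Lambda$ and
$H_2=H_1+(w,0)$ are disjoint. So the $y$-plane is partitioned into $H_1$, $H_2$ and
$H_0=U_1\cap U_2$.

Partition the $z$-plane into the finitely many sets $D$ on which
\[
S=\{i:z\in V_i\}\qquad\text{and}\qquad S'=\{j:z\in W_j\}
\]
are constant. Since $|S|+|S'|=|I|$, for each $D$ we can choose a permutation $\sigma$ of
$I$ with $\sigma(S)=I\setminus S'$. The grid of squares of side $Lw$ cuts each $D$ and
each $H_r$ into admissible regions.

Consider the following sets, each of which is tiled by blocks:
\[
\begin{array}{ll}
h_{i,0}\times H_1\times V_i, & \text{for } i\in I,\\
h_{0,j}\times H_2\times W_j, & \text{for } j\in I,\\
h_{i,\sigma(i)}\times U_1\times D, & \text{for each $D$ and each } i\in S,\\
h_{i,\sigma(i)}\times U_2\times D, & \text{for each $D$ and each } i\notin S.
\end{array}
\]
For $(y,z)\in H_r\times D$, they occupy the following holes of the $x$-space, listed with
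multiplicity:
\begin{itemize}
\item If $r=0$, the holes $h_{i,\sigma(i)}$ for $i\in I$. There is one in each row.
\item If $r=1$, the holes $h_{i,0}$ for $i\in S$ and $h_{i,\sigma(i)}$ for $i\notin S$.
There is one in each row.
\item If $r=2$, the holes $h_{0,j}$ for $j\in S'$ and $h_{i,\sigma(i)}$ for $i\in S$.
There is one in each column, by the choice of $\sigma$.
\end{itemize}
In particular, no hole is occupied twice, so our sets do not overlap. By
Lemma~\ref{lemma:holes}, the rest of each $\R^6\times H_r\times D$ can be tiled by
blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Up to translation, the tiling of Proposition~\ref{prop:blocks} has finitely many blocks.
Their factors are good for the list $\T$ of Corollary~\ref{coro:triangles}. A triangle
dilated by an integer $m$ is tiled by $m^2$ copies of the original. Hence, for a suitable
integer $q$, all the factors are tiled by congruent copies of the triangles $T/q$, with
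$T\in\T$. Let
\[
P=A\times\prod_{T\in\T}(T/q)^4 .
\]
This convex polytope has dimension $2+8(2k+3)=16k+26$, and more than $N$ facets.

By subdividing the blocks, we tile $\R^{10}$ periodically by pieces congruent to products
of $A$ with four of the triangular factors of $P$. For each piece, let $P'$ be the
product of the other $8k+8$ triangular factors. All the triangles $T/q$ have rational
legs, so there is one square that each of them tiles. Hence copies of $P'$ tile
$\R^{16k+16}$, with periods independent of the piece. Multiplying each piece by the
corresponding tiling gives a periodic tiling of $\R^{16k+26}$ by copies of $P$.
\end{proof}

Delone's parity argument shows that these tiles are far from being stereohedra, even for
tilings that are not face-to-face:

\begin{corollary}
In every periodic tiling by copies of $P$, the symmetry group has more than
$3^{2^k}/\bigl(2^{d+1}(2d)!\bigr)$ orbits of tiles, where $d=16k+26$.
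\end{corollary}

\begin{proof}
Let $\Gamma$ be the translation lattice and $b$ the number of orbits. There are at most
$2^d(2d)!\,b$ classes of tiles modulo $2\Gamma$. For each facet of a tile $P$, choose
another tile that contains a relative interior point of that facet. By convexity, the
chosen tiles are distinct. If $P'$ and $P'+2\gamma$ are both chosen, with
$\gamma\in\Gamma$, then $P'+\gamma$ contains an interior point of $P$, and so equals $P$.
Hence at most two tiles are chosen in each class.
\end{proof}

Observe also that $A$ and the triangles $T/q$ tile the rectangle $B$. So a periodic
tiling of the plane with at most $2k+4$ convex prototiles can have a tile with more than
$3^{2^k}$ sides. Thus the bound in both parts of Theorem~\ref{thm:upper} has to be doubly
exponential.

\section{An upper bound for products of polygons}\label{sec:upper}

Let $A_1,\dots,A_k$ be convex polygons. A \emph{wheel} is a multiset $r$ of their corners
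whose angles add up to a multiple of $\pi/2$ not exceeding $2\pi$. We write $r_v$ for the
multiplicity of the corner $v$. There are finitely many wheels.

\begin{lemma}\label{lemma:balanced}
Under either hypothesis of Theorem~\ref{thm:upper} there are numbers $x_r\ge0$ and
$\rho_i>0$ such that $\sum_r x_rr_v=\rho_i$ for every $i$ and every corner $v$ of $A_i$.
\end{lemma}

\begin{proof}
Identify each tile with its prototile by some isometry. In case (2), the corners that
meet at a point form a wheel. Let $x_r$ count the points with wheel $r$, and let $\rho_i$
count the copies of $A_i$, modulo the periods.

In case (1), let $P$ be the tile and $d$ its dimension. A corner $v$ of $A_i$ gives a
ridge of $P$ whose dihedral angle is the angle at $v$, and whose $(d-2)$-volume is
$\operatorname{vol}(P)/\operatorname{area}(A_i)$. All other dihedral angles are right.
Near almost every point of a ridge in the tiling, each tile containing the point
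coincides with a dihedral sector or a half-space, bounded by hyperplanes containing that
ridge. So the point has a wheel. Let $x_r$ be the $(d-2)$-volume of the set of points
with wheel $r$ per unit volume, taken as a limit along a suitable sequence of growing
balls. The equations hold with $\rho_i=1/\operatorname{area}(A_i)$.
\end{proof}

From now on we consider only the wheels with $x_r>0$. Call a corner \emph{sharp} if its
angle is at most $2\pi/3$, and \emph{flat} otherwise. A polygon has at most six sharp
corners. A wheel has at most two flat ones, counted with multiplicity. The \emph{size}
$a_v$ of a corner is its interior angle if it is sharp, and its exterior angle if it is
flat. Put $a_0=\pi/2$.

The angle sums of the wheels and of the polygons say that the linear forms
\begin{align*}
\ell_r(\lambda)&=\sum_{v\text{ sharp}}r_v\lambda_v-\sum_{v\text{ flat}}r_v\lambda_v
 +b_r\lambda_0,\\
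p_i(\lambda)&=\sum_{v\in A_i\text{ flat}}\lambda_v-\sum_{v\in A_i\text{ sharp}}\lambda_v
 +b'_i\lambda_0
\end{align*}
vanish at $\lambda=a$, for certain integers $b_r,b'_i$ of absolute value at most $8$.
Moreover,
\begin{equation}\label{eq:balance}
\sum_r x_r\ell_r+\sum_i\rho_ip_i=0
\end{equation}
identically. Indeed, the coefficient of each corner variable is zero by
Lemma~\ref{lemma:balanced}, and evaluating at $a$ shows that the coefficient of
$\lambda_0$ is zero too.

So if all these forms are non-negative at some $\lambda$, they all vanish there. We will
apply this to a vector $\lambda$ with small entries, given by the next lemma.

\begin{lemma}\label{lemma:small}
There is a constant $C_0\ge1$ with the following property. Let $t\ge8$ and $\theta>0$.
Fix the values of some variables, leaving free only $\lambda_0$, at most $kt$ flat
corners, and some sharp corners that have multiplicity at most $t$ in every wheel.
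Consider a feasible system formed by some of the inequalities $\ell_r\ge0$ and $p_i\ge0$.
Suppose that setting the free variables to zero violates none of them by more than
$6\theta$. Then there is a solution whose free variables have absolute value at most
$(kt)^{C_0k}\theta$.
\end{lemma}

\begin{proof}
We use the following form of Hoffman's bound \cite[Theorem 10.5]{Schrijver}. Let $Z$ be a
matrix with $n$ columns, and let $\beta$ bound the absolute values of the entries of the
inverses of its non-singular square submatrices. If $Zx'\le b'$ and $Zx\le b''$ is
feasible, then the latter system has a solution $x''$ with
$\|x'-x''\|_\infty\le n\beta\|b'-b''\|_\infty$. We apply this with $x'=0$ and
$n\le kt+6k+1$. It remains to show that $\beta\le(kt)^{O(k)}$.

Let $Y$ be a non-singular square submatrix of our system. Its entries are integers of
absolute value at most $t$. Deleting the rows $p_i$ and the columns that are not flat
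corners lowers the rank by at most $7k+1$. Let $G$ be a maximal non-singular submatrix of
what remains. Up to sign, each row of $G$ is $e_v$, $2e_v$ or $e_v+e_{v'}$. Regard the
rows as half-edges, loops and edges on the set of columns. Since $G$ is non-singular,
each component is a tree together with a half-edge, a loop, or an edge closing an odd
cycle. Solving along these trees shows that the entries of $G^{-1}$ lie in
$\{0,\pm\frac12,\pm1\}$.

Hence the Schur complement of $G$ in $Y$ is a non-singular matrix of order at most
$7k+1$, with entries in $\frac12\Z$ of absolute value $(kt)^{O(1)}$. By Cramer's rule,
the entries of its inverse are bounded by $(kt)^{O(k)}$. By block inversion, so are those
of $Y^{-1}$.
\end{proof}

Let $g(t)=(6kt+10)(kt)^{C_0k}$, and write $g^j$ for its $j$-th iterate.

\begin{lemma}\label{lemma:step}
Let $\theta>0$ and $T\ge8$. Suppose that every sharp corner of size greater than $\theta$
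has multiplicity at most $T$ in every wheel. Then:
\begin{enumerate}
\item Each $A_i$ has at most $g^{k+1}(T)$ flat corners of size greater than $\theta$.
\item Every sharp corner of size $\theta$ has multiplicity at most $g^{k+1}(T)$ in every
wheel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_i$ be the number of flat corners of $A_i$ of size greater than $\theta$. For one
of the $k+1$ values $t=T,g(T),\dots,g^k(T)$, the interval $(t,g(t)]$ contains no $n_i$.
Call $A_i$ \emph{large} if $n_i>g(t)$, and put $h=(kt)^{C_0k}$.

Leave free $\lambda_0$, the sharp corners of size greater than $\theta$, and the flat
corners of size greater than $\theta$ in the polygons that are not large. For all other
corners fix $\lambda_v=\min(a_v,\theta)$. Consider the inequalities $\ell_r\ge0$ for all
$r$, and $p_i\ge0$ for the polygons that are not large.

This system is feasible. Indeed, if the free variables take their values in $a$, then
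$\lambda$ differs from $a$ only by a decrease at some flat corners of large polygons. If
the free variables are zero, then $\ell_r\ge-2\theta$ and $p_i\ge-6\theta$. So
Lemma~\ref{lemma:small} gives a solution $\lambda$ all of whose entries have absolute
value at most $h\theta$.

For a large polygon we have $p_i(\lambda)\ge n_i\theta-14h\theta>0$.
By~\eqref{eq:balance}, there is no large polygon, which proves (1). It also follows that
$\ell_r(\lambda)=0$ for all $r$. The fixed sharp corners contribute non-negative terms to
$\ell_r$, and there are at most $6k$ free ones. Hence a sharp corner $v$ of size $\theta$
satisfies $r_v\theta\le(6kt+2+8)h\theta=g(t)\theta$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Starting with $T=8$, apply Lemma~\ref{lemma:step}(2) with $\theta$ running through the
sizes of the sharp corners in decreasing order. This takes at most $6k$ steps. Then apply
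Lemma~\ref{lemma:step}(1) with $\theta$ smaller than all the sizes. We conclude that each
$A_i$ has at most $6+g^{(k+1)(6k+1)}(8)$ corners. Each application of $g$ increases
$\log\log t$ by $O(\log k)$, and the bound follows.
\end{proof}

\section{Nine prototiles in dimension three}\label{sec:nine}

We first tile a twisted stack of square plates with seven prototiles, invariantly under a
screw motion. Two more prototiles then fill it out to a straight column.

Fix an integer $M\ge3$. Let $n$ be an odd integer, sufficiently large in terms of $M$,
and put $\theta=2\pi/n$ and $\zeta=e^{i\theta}$. Constants in the $O$-notation may depend
on $M$. Write $\R^3=\C\times\R$, and let
\[
g(x,z)=(\zeta x,z+1).
\]

The points $p_j=\zeta^j$ are the vertices of a regular $n$-gon, which is tiled by the
triangles $F_j$ with vertices $0,p_j,p_{j+1}$. Let $a_j$ be the ray that extends the side
$p_{j-1}p_j$ beyond $p_j$. Let $I_j$ be the sector of angle $\theta$ with apex $p_j$,
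between $a_j$ and the ray through $p_{j+1}$. The sectors $I_j$ tile the exterior of the
$n$-gon.

Put $\varphi(x)=\operatorname{Re}x+\operatorname{Im}x$, and consider the affine functions
\[
f_m(x,z)=\varphi(\zeta^{-m}x)-1-\theta(z-m+2),\qquad m\in\Z .
\]
They satisfy $f_{m+1}\circ g=f_m$. Our first two prototiles are $F=F_0\times[0,M]$ and
\[
P=\{(x,z)\in I_0\times[0,M] : f_m(x,z)\le0 \text{ for } m=2,\dots,M+2\}.
\]

\begin{lemma}\label{lemma:blade}
If $n$ is large enough, then:
\begin{enumerate}
\item For $s=0,\dots,M-1$, the part of $P$ with $s\le z\le s+1$ is cut out of
$I_0\times[s,s+1]$ by the two inequalities $f_{s+2}\le0$ and $f_{s+3}\le0$.
\item $P$ is a polytope with at least $M-1$ facets, and $x=1+O(\theta)$ on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the points of $I_0$ as $x=1+\theta\tau e$, where $\tau\ge0$ and $e=i+O(\theta)$ is
a unit vector. For $2\le m\le M+2$, the function $f_m$ increases with $\tau$. If
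$0\le\tau\le M+3$, then $\zeta^{-m}x=1+i\theta(\tau-m)+O(\theta^2)$. Together with
$\zeta^{-1}-1=-i\theta-\theta^2/2+O(\theta^3)$, this gives
\begin{align}
f_m&=\theta(\tau-z-2)+O(\theta^2),\label{eq:first}\\
f_{m+1}-f_m&=\theta^2\left(\tau-m-\tfrac12\right)+O(\theta^3).\label{eq:second}
\end{align}

Suppose that $s\le z\le s+1$, $f_{s+2}\le0$ and $f_{s+3}\le0$. By~\eqref{eq:first} and
monotonicity, $\tau\le s+13/4$. In particular $P$ is bounded and $x=1+O(\theta)$ on it.
If $\tau\le s+7/4$, then all of $f_2,\dots,f_{M+2}$ are negative by~\eqref{eq:first}.
Otherwise, \eqref{eq:second} shows that the largest of them is $f_{s+2}$ or $f_{s+3}$.
This proves (1).

For $3\le m\le M+1$, take $e=i$ and $z=m-2$. By~\eqref{eq:first}, $f_m$ vanishes for some
$\tau=m+O(\theta)$. This point is interior to $I_0\times[0,M]$, and by~\eqref{eq:second}
all the other inequalities defining $P$ are strict at it. So $f_m=0$ defines a facet of
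$P$.
\end{proof}

Although $P$ has many facets, the union of its images has a simple shape between
consecutive integer heights. Let $S=[-2,2]^2\subset\C$.

\begin{lemma}\label{lemma:stack}
The images of $P$, $F$ and five other convex polytopes under the powers of $g$ tile the
set $\bigcup_{s\in\Z}\zeta^sS\times[s,s+1]$.
\end{lemma}

\begin{proof}
It suffices to look at the slab $0\le z\le1$. Its interior meets $g^jP$ and $g^jF$ only
for $1-M\le j\le0$. The part of $g^jF$ in the slab is $F_j\times[0,1]$. By
Lemma~\ref{lemma:blade}(1), the part of $g^jP$ is
$(I_j\times[0,1])\cap\{f_2\le0,\,f_3\le0\}$. These parts do not overlap, and they lie in
$S\times[0,1]$.

Let $J$ be the union of the sets $F_j$ and $I_j$ for $1-M\le j\le0$. It is the region
between the broken lines $[0,p_{1-M}]\cup a_{1-M}$ and $[0,p_1]\cup a_1$. The line
through $0$ and $p_1$ meets $a_{1-M}$ at a point $q=p_1+O(\theta^2)$. The segment
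$[p_1,q]$ divides $J$ into the triangle $J'$ with vertices $0,p_{1-M},q$, which contains
the triangles $F_j$, and an unbounded convex set $J''$.

For $m=2,3$ and $0\le z\le1$ we have $f_m(0,z)=-1+O(\theta)$. For $1-M\le j\le1$ we have
\[
f_m(p_j,z)=\theta(j-z-2)+O(\theta^2)\le-\theta+O(\theta^2).
\]
So $f_2$ and $f_3$ are negative on $J'\times[0,1]$. Hence the images of $P$ and $F$ cover
exactly the part $(J\times[0,1])\cap\{f_2\le0,\,f_3\le0\}$ of the slab. The rest of
$S\times[0,1]$ consists of:
\begin{itemize}
\item The two convex polytopes cut out of $(J''\cap S)\times[0,1]$ by $f_2\ge0$ and by
$f_2\le0\le f_3$.
\item The prism over the polygon $S\setminus J$, whose only reflex vertices are $0$ and
$p_{1-M}$. Extending $[0,p_1]$ backwards from $0$ and $a_{1-M}$ backwards from $p_{1-M}$
cuts this polygon into three convex ones.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
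Joining corresponding vertices cuts the ring between the squares $S$ and $2\zeta S$ into
four congruent convex quadrilaterals. So this ring is tiled by copies of two triangles.
By reflecting, rotating and subdividing, the same two triangles tile the ring between
$2^r\zeta^sS$ and $2^{r+1}\zeta^{s\pm1}S$, for all integers $r\ge0$ and $s$.

Since $n$ is odd, every residue modulo $n$ is a sum of $n$ terms $\pm1$. Hence, for every
$s$, the set $2^nS\setminus\zeta^sS$ is a union of $n$ such rings, which we choose
depending only on $s$ modulo $n$. Prisms of height one over the two triangles therefore
complete the tiling of Lemma~\ref{lemma:stack} to a tiling of the column $2^nS\times\R$.
This tiling is invariant under the vertical translation $g^n$, and horizontal translates
of the column fill space.

We have used at most $7+2$ prototiles. Taking $M=\max(3,N+2)$, the prototile $P$ has more
than $N$ facets.
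\end{proof}

\end{document}
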